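\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}{\texttt{clip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hu}{\hat u}
\newcommand{\alg}[1]{\textsf{#1}}

\title{Clipped Stochastic Methods for Weak Minty Variational Inequalities:\\ Sharp Complexity with Heavy-Tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorbunov et al.\ (2022) proved high-probability bounds for clipped Stochastic Extragradient. For an $L$-Lipschitz operator $F$ satisfying the weak Minty condition with parameter $\rho$, their theorem needs finite variance and a bound on $\rho L$ that vanishes as the accuracy or the confidence grows. We treat the whole range $\rho<1/L$ and noise with a finite moment of any order $\alpha\in(1,2]$, and we prove lower bounds. Let $\delta=1-\rho L$ and let $R$ bound the initial distance to the solution. With exact evaluations, the deterministic complexity of reaching $\|F\|\le\eps$ is $\Theta(L^2R^2/(\delta\eps^2))$. The previous upper bound grew as $\delta^{-3}$. With noise level $\sigma\ge\eps/\delta$ and failure probability $\beta$, the optimal number of samples is $\Theta\big((\sigma LR/\eps^2)^{\alpha/(\alpha-1)}\ln(1/\beta)\big)$, with constants depending only on $\alpha$. In this regime the value of $\rho$ does not affect the complexity. For smaller noise, our bounds match up to powers of $\ln(e/\delta)$ and one factor $\ln(1/\beta)$.
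\end{abstract}

\section{Introduction}

Smooth games and minimax problems, including adversarial training, are commonly modeled by the unconstrained \emph{variational inequality problem}
\begin{equation}
\text{find } x^*\in\R^d \text{ such that } F(x^*)=0,\qquad F(x)=\EE_\xi[F_\xi(x)]. \tag{VIP}\label{VIP}
\end{equation}
In such applications $F$ is rarely monotone, and the samples $F_\xi(x)$ often have heavy tails. Gorbunov et al.\ \cite{G22} addressed both difficulties with a clipped version of Stochastic Extragradient (\alg{clipped-SEG}). Their main theorem has three cases. The monotone and quasi-strongly monotone cases are optimal up to logarithms. The remaining one, Case~2, concerns the broadest class: star-negatively comonotone operators, also called weak Minty operators.

Case~2 requires $\rho\le 1/(640LA)$, where $A$ is a logarithm of the number of iterations divided by the failure probability. Thus no fixed $\rho>0$ is covered at all accuracies. Later methods handle every $\rho<1/L$ \cite{AKW,AK}, but their stochastic guarantees hold in expectation, need finite variance, and degrade as $\rho L\to1$. This raises a first question.
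\begin{center}
\textbf{Q1:} \emph{Are there high-probability guarantees under heavy-tailed noise for every $\rho<1/L$?}
\end{center}
Lower bounds for high-probability convergence were left open in \cite{G22}, which suggests a second question.
\begin{center}
\textbf{Q2:} \emph{What is the optimal dependence on the accuracy, the confidence, the tails, and the margin $1-\rho L$?}
\end{center}
We answer \textbf{Q1} affirmatively. We answer \textbf{Q2} up to constants when the noise is absent or dominant, and up to logarithms in between.

\subsection{Technical Preliminaries}

\textbf{Notation.} Norms are Euclidean, $B_r(x)$ is the closed ball of radius $r$ around $x$, and $\clip(y,\lambda)=\min\{1,\lambda/\|y\|\}y$. The projection of a number $s$ onto $[a,b]$ is $[s]_a^b$. The symbols $\cO(\cdot)$, $C$ and $c$ stand for absolute constants, and $\widetilde\cO(\cdot)$ also hides logarithms.

\textbf{Stochastic oracle.} A call at $x$ returns $F_\xi(x)$ for a fresh independent sample $\xi$.
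\begin{assumption}[Bounded moment]\label{as1}
For some $\alpha\in(1,2]$ and $\sigma\ge0$, and for all $x$, we have $\EE F_\xi(x)=F(x)$ and $\EE\|F_\xi(x)-F(x)\|^\alpha\le\sigma^\alpha$.
\end{assumption}

\textbf{Operator properties.} The starting point is $x^0$.
\begin{assumption}[Lipschitzness]\label{as2}
$\|F(x)-F(y)\|\le L\|x-y\|$ for all $x,y$.
\end{assumption}
\begin{assumption}[Star-negative comonotonicity]\label{as3}
For some $\rho\ge0$ there is a solution $x^*$ of \eqref{VIP} with $\|x^0-x^*\|\le R$ and
\begin{equation}
\ip{F(x)}{x-x^*}\ge-\rho\|F(x)\|^2\quad\text{for all }x. \tag{SNC}\label{SNC}
\end{equation}
\end{assumption}
Throughout, $\rho<1/L$ and
\[
\delta=1-\rho L,\qquad q=\frac{\alpha}{\alpha-1}\ge2 .
\]

\textbf{High-probability convergence.} We want a point $\hat x$ with $\PP\{\|F(\hat x)\|\le\eps\}\ge1-\beta$, using a number $N$ of oracle calls that is fixed in advance. We assume $\eps\le LR$, since otherwise $x^0$ will do. The bounds in \cite{G22} are stated for the averaged squared norm, so our $\eps^2$ plays the role of their $\eps$.

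\subsection{Our Contributions}

\begin{table}[h]
\centering\small
\caption{Oracle calls needed for $\|F\|\le\eps$ under \eqref{SNC}. Constants are omitted. In the fifth row $\kappa\in(0,1]$ is arbitrary and the constants depend on $\kappa$ and $\alpha$. ``HP?'' marks high-probability bounds.}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
Result & Range & Noise & Complexity & HP?\\
\hline\hline
\cite{AKW} & $\rho L<1$ & none & $\widetilde\cO\big(L^2R^2/(\delta^3\eps^2)\big)$ & --\\
Thm.~\ref{thm:det} & $\rho L<1$ & none & $L^2R^2/(\delta\eps^2)$ & --\\
\hline
\cite{G22} & $\rho L\le\frac1{640A}$ & $\alpha=2$ & $\frac{L^2R^2}{\eps^2}A^2+\big(\frac{\sigma LR}{\eps^2}\big)^2A^3$ & yes\\
\cite{AKW,AK} & $\rho L<1$ & $\alpha=2$ & $\widetilde\cO(\eps^{-4})$ for fixed $\delta$ & no\\
Thm.~\ref{thm:main} & $\rho L<1$ & $\alpha\in(1,2]$ & $\Big(\frac{L^2R^2}{\delta^{1+\kappa}\eps^2}+\big(\frac{\sigma LR}{\eps^2}\big)^q\Big)\ln\frac1\beta$ & yes\\
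\hline\hline
Lower bounds, Thm.~\ref{thm:lower} & $\rho L<1$ & $\alpha\in(1,2]$ & $\frac{L^2R^2}{\delta\eps^2}+\big(\frac{\sigma LR}{\eps^2}\big)^q\ln\frac1\beta$ & yes\\
\hline
\end{tabular}
\end{table}

\textbf{$\diamond$ High-probability bounds on the whole range.} We extend Case~2 of \cite{G22} to all $\rho<1/L$ and all $\alpha\in(1,2]$. The bound has no logarithm of $1/\eps$, and its noise term does not depend on $\rho$.

\textbf{$\diamond$ Optimal dependence on the margin.} Without noise, a single-loop method needs $\cO(L^2R^2/(\delta\eps^2))$ evaluations, and no deterministic method does better. In particular, no deterministic method has a dimension-free guarantee at $\rho=1/L$.

\textbf{$\diamond$ A high-probability lower bound.} Every randomized method needs order $(\sigma LR/\eps^2)^q\ln(1/\beta)$ samples, already for $\rho=0$.

\textbf{$\diamond$ What remains open.} The first term of our stochastic bound exceeds the lower bound by the factor $\delta^{-\kappa}\ln(1/\beta)$, and we do not know how much of this is necessary. The lower bound in $\delta$ covers deterministic methods and randomized linear-span methods, but not all randomized methods. For $\rho L>1/16$ we make the assumptions on all of $\R^d$ rather than on a ball. The constants in the stochastic bound are very large, so that result is not a practical recipe.

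\subsection{Closely Related Work}

\textbf{The range of $\rho$.} Condition \eqref{SNC} is due to Diakonikolas, Daskalakis and Jordan \cite{DDJ}, who treated $\rho<1/(8L)$. The range grew to $1/(2L)$ in \cite{P22,Bohm} and to about $0.63/L$ in \cite{Fan}, where $1/L$ was conjectured to be the limit. Alacaoglu, Kim and Wright \cite{AKW} reached $\rho<1/L$ with inexact resolvents. Their method makes order $L^2R^2/(\delta\eps)^2$ outer steps, each costing $\widetilde\cO(1/\delta)$ evaluations.

\textbf{Stochastic bounds.} In-expectation results under \eqref{SNC} appear in \cite{DDJ,P23,CGL,AKW,AK}. Some of them allow constraints or growing variance, which we do not consider. Sadiev et al.\ \cite{S23} extended the high-probability analysis of \cite{G22} to $\alpha<2$ for monotone, quasi-strongly monotone and star-cocoercive operators, but not for \eqref{SNC}. Zhang et al.\ \cite{Z26} report that the expected sample complexity under the weak Minty condition is $\Theta(\eps^{-4})$ for fixed positive variance. We therefore claim no novelty for the exponent $4$ at $\alpha=2$. What our lower bounds add is the dependence on $\beta$, $\alpha$ and $\delta$. Appendix~\ref{app:related} credits the techniques that we borrow.

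\section{Anchored Optimistic Method}

We begin with exact evaluations. Put $\eta=1-\delta/2$, $\gamma=\delta/32$, $a^0=x^0$ and $v^{-1}=0$, and iterate
\begin{equation}
\begin{gathered}
w^k=x^k-\eta v^{k-1},\qquad v^k=F(w^k)/L,\\
x^{k+1}=x^k-\gamma(v^k+x^k-a^k),\qquad a^{k+1}=a^k+\gamma(x^k-a^k).
\end{gathered}\label{AOG}
\end{equation}
This is the optimistic method with two stepsizes \cite{Bohm}, coupled to a slowly moving anchor $a^k$.

\begin{theorem}\label{thm:det}
Let Assumptions~\ref{as2} and \ref{as3} hold with $\rho<1/L$. For every $n\ge1$, the iterates \eqref{AOG} satisfy
\[
\frac1n\sum_{k=0}^{n-1}\|F(a^k)\|^2\le\frac{CL^2R^2}{\delta n}.
\]
Hence $\cO(L^2R^2/(\delta\eps^2))$ evaluations suffice to find a point with $\|F\|\le\eps$.
\end{theorem}
\begin{proof}[Proof sketch]
The Lipschitz inequality for consecutive queries has a cross term that telescopes. Keeping this term, rather than bounding it, allows the stepsize $\gamma\approx\delta$ for every $\rho<1/L$. The values $F(w^k)$ may still oscillate. The anchor filters out the oscillation, and we bound $F(a^k)$ by summation by parts. See Appendix~\ref{app:det}.
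\end{proof}

\section{Clipped Stochastic Extragradient with Certified Extrapolation}

We describe the method for $L=1$. Condition \eqref{SNC} at a point $w$ gives, for every $y$,
\begin{equation}
\ip{F(w)}{y-x^*}\ge D(w):=-\ip{F(w)}{w-y+\rho F(w)}. \label{cut}
\end{equation}
If $D(w)>0$, a short step from $y$ along $-F(w)$ approaches $x^*$. For small $\rho$, the usual extrapolation step produces such a $w$. For large $\rho$, we look for one with a subroutine, \alg{Search}.

Starting from $y^0=x^0$, iteration $k$ runs \alg{Search} around $y^k$. The subroutine computes estimates $\hu$ of $F(w)$ at a sequence of points $w$. Each estimate has a level $j$ and a tolerance $\tau_j\ge\tau_0$. The subroutine halts at the first pair $(w,\hu)$ that passes the test
\begin{equation}
-\ip{\hu}{w-y^k+\rho\hu}\ge4\tau_j\Theta,\qquad \Theta:=\|\hu\|+\|w-y^k\|+\tau_j. \label{test}
\end{equation}
The method then draws $s$ fresh samples and makes the step
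\begin{equation}
y^{k+1}=y^k-\omega\hu-\frac1s\sum_{i=1}^s\clip\big(\omega(F_{\xi_i}(w)-\hu),\lambda\big),\qquad\omega=\frac{\tau_0^2}{\tau_j\Theta}. \label{update}
\end{equation}
If no pair passes, $y^{k+1}=y^k$. After $T$ iterations, the method estimates $F$ at a few random iterates and returns the one with the smallest estimate. Appendix~\ref{app:main} defines \alg{Search} and all parameters.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as1}, \ref{as2} and \ref{as3} hold with $\rho<1/L$. Let $\beta\in(0,1)$, $\kappa\in(0,1]$ and $C_\kappa=C\kappa^{-30}$. The method returns $\hat x$ with $\PP\{\|F(\hat x)\|\le\eps\}\ge1-\beta$ and never makes more than
\[
\left(\frac{C_\kappa L^2R^2}{\delta^{1+\kappa}\eps^2}+\Big(\frac{C_\kappa\sigma LR}{\eps^2}\Big)^{q}\right)\ln\frac4\beta
\]
oracle calls. If $\rho L\le1/16$, then \alg{Search} can be replaced by one extrapolation step. In that case the bound holds with $\kappa=1$, and the assumptions are needed only on $B_{3R}(x^*)$.
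\end{theorem}
\begin{proof}[Proof sketch]
Finding a good $w$ takes about $1/\delta$ evaluations, and making all of them accurate to within $\eps$ would multiply the noise term by $1/\delta$. However, as long as the test keeps failing, a certain transform of $F$ is almost nonexpansive and almost never decreases norms. Such a map is nearly linear along rays. We therefore make the $1/\delta$ evaluations far from $y^k$, where crude estimates suffice, and rescale the result. A recursion over scales repairs the rescaling error, and at the smallest scale the test must pass. The steps \eqref{update} are then controlled by Freedman's inequality and induction. See Appendix~\ref{app:main}.
\end{proof}

The last part of the theorem covers the whole setting of Case~2 in \cite{G22}, including its local assumptions. The choice $\kappa=1/\ln(e/\delta)$ gives $\delta^{-\kappa}\le e$, at the price of powers of $\ln(e/\delta)$ in $C_\kappa$.

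\section{Lower Bounds}

A method makes $N$ adaptive oracle calls and then outputs a point. It knows all the parameters and must work in every dimension. It is a \emph{span method} if each query, and the output, lies in $x^0$ plus the span of the earlier answers. Both methods above are span methods.

\begin{theorem}\label{thm:lower}
Let $\eps\le10^{-4}LR$ and $\beta\in(0,1/4]$. Suppose that a method achieves $\PP\{\|F(\hat x)\|\le\eps\}\ge1-\beta$ on every problem satisfying Assumptions~\ref{as1}, \ref{as2} and \ref{as3}.\\
\textbf{Case 1.} If the method is deterministic or is a span method, then $N\ge cL^2R^2/(\delta\eps^2)$, even for $\sigma=0$.\\
\textbf{Case 2.} If $\eps^2\le10^{-4}\sigma LR$, then for any randomized method, even for $\rho=0$,
\[
N\ge\frac14\Big(\frac{\sigma LR}{2688\,\eps^2}\Big)^q\ln\frac1\beta .
\]
In both cases the hard operators have a unique zero.
\end{theorem}
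\begin{proof}[Proof sketch]
Case~1 chains order $(LR/\eps)^2$ linear blocks. Each block takes order $1/\delta$ queries to solve and then activates the next one. In Case~2, the method sees an operator whose approximate zeros it cannot find. Adding a constant vector of length about $\eps^2/(LR)$ makes this operator satisfy \eqref{SNC}, and the oracle reveals this vector only rarely. See Appendix~\ref{app:lower}.
\end{proof}

\begin{corollary}
Let $\rho<1/L$, $\beta\le1/4$ and $\eps\le\min\{\delta\sigma,10^{-4}LR\}$. The least budget over all randomized methods is $\Theta\big((\sigma LR/\eps^2)^q\ln(1/\beta)\big)$, with constants depending only on $\alpha$.
\end{corollary}
\begin{proof}
Here $(\sigma LR/\eps^2)^q\ge(\sigma LR/\eps^2)^2\ge L^2R^2/(\delta\eps)^2$. Apply Theorem~\ref{thm:main} with $\kappa=1$ and Case~2 above.
\end{proof}

The noise in Case~2 does not depend on $x$, so every $F_\xi$ is $L$-Lipschitz. The proof is unchanged if a sample may be reused at several points. Thus variance reduction does not help. In particular, Case~2 is incompatible with a dimension-free bound of order $\eps^{-10/3}$ under mean-square Lipschitzness, a rate stated in \cite{TN}.

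\appendix

\section{Further Related Work}\label{app:related}

\textbf{Upper bounds.} Viewing an extragradient step as a move toward a separating half-space goes back to \cite{SS} and is used under \eqref{SNC} in \cite{P22}. The variable $w+\rho F(w)$ and the use of resolvents come from \cite{BMW,AKW}. A slowly moving anchor appears in \cite{ZXSL}. Clipping a difference is taken from \cite{G24}, and the induction that keeps the iterates in a ball follows \cite{G22}. The estimator in Lemma~\ref{lem:est} is that of \cite{NY,HS}. Our halving argument is in the spirit of the stability theory of isometries \cite{HU}.

\textbf{Lower bounds.} Resisting oracles, zero-chains and random rotations are standard \cite{NY,CDHS,Arj}. So is hiding a mean in a rare event \cite{NY,DLLO}. Bounded maps with hard-to-find approximate zeros go back to \cite{HPV}. The matrix $U$ in Appendix~\ref{app:lower} is an orthogonal Hessenberg matrix with constant Verblunsky coefficients \cite{Simon}. We prove the properties that we need.

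\section{Auxiliary Results}

\begin{lemma}[Freedman \cite{Fr}]\label{lem:fr}
Let $(Z_i)$ be martingale differences with $|Z_i|\le c$ and conditional variances $\sigma_i^2$. For $b,G>0$,
\[
\PP\Big\{\exists n:\ \sum_{i\le n}Z_i\ge b\ \text{ and }\ \sum_{i\le n}\sigma_i^2\le G\Big\}\le\exp\Big(-\frac{b^2}{2G+2cb/3}\Big).
\]
\end{lemma}

\begin{lemma}[Robust estimate]\label{lem:est}
Let Assumption~\ref{as1} hold, let $m\ge1$ be an integer, and let $b>0$. From at most $4m(1+(48\sigma/b)^q)$ calls at $w$ one can compute $\hu$ with $\EE\|\hu-F(w)\|^m\le b^m$.
\end{lemma}
\begin{proof}
Form $4m$ independent averages of $s=\max\{1,\lceil(48\sigma/b)^q\rceil\}$ samples each. Let $X_i,X_i'$ be independent copies of the noise. Symmetrization and Jensen's inequality give
\[
\EE\Big\|\sum_{i\le s}X_i\Big\|^\alpha\le\EE\Big(\sum_{i\le s}\|X_i-X_i'\|^2\Big)^{\alpha/2}\le2^\alpha s\sigma^\alpha .
\]
So each average has expected error at most $2\sigma s^{-1/q}\le b/24$. Let $\hu$ be the average around which the smallest ball contains more than half of the averages. If more than half of them have error at most $x$, this ball has radius at most $2x$ and contains one of those, so $\hu$ has error at most $3x$. Taking $x=by/6$ with $y\ge1$ gives
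\[
\PP\{\|\hu-F(w)\|>by/2\}\le2^{4m}(4y)^{-2m}=y^{-2m}.
\]
Integrating yields $\EE\|\hu-F(w)\|^m\le2(b/2)^m\le b^m$.
\end{proof}

\begin{lemma}[Clipping]\label{lem:clip}
Let $X=X'+x$, where $\EE\|X'\|^\alpha\le\sigma^\alpha$ and $x$ is deterministic. Put $Y=\clip(X,\lambda)$ and $\psi=4\sigma^\alpha\lambda^{1-\alpha}+4\|x\|^2/\lambda$. Then $\|\EE Y-\EE X\|\le\psi$ and $\EE\|Y-\EE Y\|^2\le\lambda\psi$.
\end{lemma}
\begin{proof}
Let $\phi(r)=\min\{r,r^2/\lambda\}$. Then $\|Y-X\|\le\phi(\|X\|)$ and $\|Y\|^2\le\lambda\phi(\|X\|)$. Also $\phi(r+r')\le4\phi(r)+4\phi(r')$ and $\phi(r)\le r^\alpha\lambda^{1-\alpha}$. Hence $\EE\phi(\|X\|)\le\psi$.
\end{proof}

\begin{lemma}[Optimistic recursion]\label{lem:opt}
Let $\delta\in(0,1]$, $\rho=1-\delta$, $\eta=1-\delta/2$, $0<\gamma\le\delta/32$ and $\chi\ge0$. Let vectors satisfy $v_{-1}=0$ and
\begin{equation}
w_k=x_k-\eta v_{k-1},\qquad x_{k+1}=x_k-\gamma(v_k+m_k). \label{rec}
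\end{equation}
Put $d_k=v_k-v_{k-1}$, and suppose that for all $k\le n$
\[
\text{\rm(a) }\|v_k\|^2\le\|w_k\|^2+\chi,\quad\text{\rm(b) }\ip{v_k}{w_k+\rho v_k}\ge-\chi,\quad\text{\rm(c) }\|d_k\|^2\le\|w_k-w_{k-1}\|^2+\chi\ \ (k\ge1).
\]
Then
\begin{equation}
\delta\|v_n\|^2\le3(\|x_n\|^2+\|d_n\|^2)+4\chi \label{opt1}
\end{equation}
and
\begin{multline}
\frac{\|x_n\|^2+\|d_n\|^2}2+\sum_{k<n}\Big(\frac\delta2\|d_k\|^2+\frac{\gamma\delta}2\|v_k\|^2+2\gamma\ip{m_k}{x_k}\Big)\\
\le2\|x_0\|^2+\frac{12\gamma^2}\delta\sum_{k<n}\|m_k\|^2+2(n+1)\chi. \label{opt2}
\end{multline}
\end{lemma}
\begin{proof}
Let $s_k=w_k+\eta v_k=x_k+\eta d_k$. Condition (b) reads $\ip{v_k}{s_k}\ge\frac\delta2\|v_k\|^2-\chi$. Expanding $\|w_k\|^2=\|s_k-\eta v_k\|^2$ in (a) therefore gives $(1-\eta^2)\|v_k\|^2\le\|s_k\|^2+3\chi$. Since $1-\eta^2\ge3\delta/4$, this proves \eqref{opt1}.

Put $\Delta_k=2\ip{v_k}{d_k}=\|v_k\|^2-\|v_{k-1}\|^2+\|d_k\|^2$. Using $x_k=s_k-\eta d_k$ and (b), we get
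\[
\|x_{k+1}\|^2\le\|x_k\|^2-\gamma\delta\|v_k\|^2-2\gamma\ip{m_k}{x_k}+\gamma\eta\Delta_k+2\gamma^2(\|v_k\|^2+\|m_k\|^2)+2\gamma\chi.
\]
Next, $w_k-w_{k+1}=\eta d_k+\gamma(v_k+m_k)$ and $2\gamma\|m_k\|\|d_k\|\le\frac\delta8\|d_k\|^2+\frac{8\gamma^2}\delta\|m_k\|^2$. So (c) gives
\[
\|d_{k+1}\|^2\le\Big(1-\frac{5\delta}8\Big)\|d_k\|^2+\gamma\eta\Delta_k+\frac{8\gamma^2}\delta\|m_k\|^2+2\gamma^2(\|v_k\|^2+\|m_k\|^2)+\chi.
\]
Add the two inequalities and sum over $k<n$. We have $\sum_{k<n}\Delta_k=\|v_{n-1}\|^2+\sum_{k<n}\|d_k\|^2$ and $\|d_0\|^2\le\|x_0\|^2+\chi$. By \eqref{opt1}, the boundary term satisfies
\[
2\gamma\|v_{n-1}\|^2\le4\gamma(\|v_n\|^2+\|d_n\|^2)\le\tfrac12(\|x_n\|^2+\|d_n\|^2+\chi).
\]
Since $5\delta/8-2\gamma\ge\delta/2$ and $\gamma\delta-4\gamma^2\ge\gamma\delta/2$, inequality \eqref{opt2} follows.
\end{proof}

\section{Anchored Optimistic Method: Missing Proofs and Details}\label{app:det}

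\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $L=1$ and $x^*=0$, and we write indices as subscripts. Lemma~\ref{lem:opt} applies with $\chi=0$ and $m_k=x_k-a_k$. We have
\[
2\gamma\ip{m_k}{x_k}=(2\gamma-\gamma^2)\|m_k\|^2+\|a_{k+1}\|^2-\|a_k\|^2
\]
and $12\gamma^2/\delta=3\gamma/8$. So \eqref{opt2} gives, for every $n$,
\[
\tfrac12\|x_n\|^2+\|a_n\|^2+\gamma\sum_{k<n}\|m_k\|^2+\frac{\gamma\delta}2\sum_{k<n}\|v_k\|^2\le3R^2.
\]
Let $f_k=F(a_k)$. It follows that $\|m_k\|^2$, $\|f_k\|^2$, $\gamma\sum\|m_k\|^2$ and $\gamma^2\sum\|v_k\|^2$ are all $\cO(R^2)$. Lipschitzness gives $\|v_k-f_k\|^2\le\|m_k-\eta v_{k-1}\|^2$, and hence
\begin{equation}
\|f_k\|^2\le2\ip{f_k}{v_k}-2\eta\ip{m_k}{v_{k-1}}+\|m_k\|^2+\|v_{k-1}\|^2-\|v_k\|^2. \label{fk}
\end{equation}
We multiply \eqref{fk} by $\gamma$ and sum over $k<n$. The last two terms telescope to a nonpositive number. For the first two, we use $m_0=0$ and $m_{k+1}=(1-2\gamma)m_k-\gamma v_k$. Since $\|f_k-f_{k-1}\|\le\gamma\|m_{k-1}\|$, summation by parts gives
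\[
\gamma\sum_{k<n}\ip{f_k}{v_k}=\sum_{0<k<n}\ip{f_k-f_{k-1}}{m_k}-\ip{f_{n-1}}{m_n}-2\gamma\sum_{k<n}\ip{f_k}{m_k}\le\frac\gamma4\sum_{k<n}\|f_k\|^2+\cO(R^2).
\]
Squaring $m_k+\gamma v_{k-1}=(1-2\gamma)m_{k-1}$ gives, for $k\ge1$,
\[
-2\gamma\ip{m_k}{v_{k-1}}\le\|m_k\|^2-\|m_{k-1}\|^2+4\gamma\|m_{k-1}\|^2+\gamma^2\|v_{k-1}\|^2,
\]
and the sum of the right-hand sides is $\cO(R^2)$. Altogether, $\gamma\sum_{k<n}\|f_k\|^2=\cO(R^2)$. Selecting the best $a_k$ costs one more evaluation per iteration.
\end{proof}

\section{Clipped Stochastic Extragradient: Missing Proofs and Details}\label{app:main}

Passing to $F/L$, we assume $L=1$. It suffices to reach accuracy $2\eps$.

\subsection{Search for the Extrapolation Point}

\textbf{Parameters.} The proof of Lemma~\ref{lem:search} fixes two absolute constants: first an integer $I$, and then a small $c_0>0$. Put
\[
\theta=4^{-I},\qquad h=\lceil8\kappa^{-1}\log_2(4I)\rceil,\qquad K=2^h,\qquad t=c_0/h^2,\qquad\tau_j=t^4\eps K^{j/2}.
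\]
Condition \eqref{SNC} survives an increase of $\rho$, so we replace $\delta$ by $\min\{\delta,t^2\}$ and $\rho$ by $1-\delta$. Let $J\ge1$ be the least integer with $K^J\ge\delta^{-8}$.

In this subsection the origin is moved to the current iterate $y$. For a point $w$, write
\[
u=F(w),\qquad z=w+\rho u,\qquad D(w)=-\ip uz,\qquad P(w)=z-tu,\qquad Q(w)=z+tu.
\]
An \emph{evaluation at level $j$} returns an estimate $\hu$ of $u$. It is \emph{accurate} if $\|\hu-u\|\le\tau_j$. We write $\hat P,\hat Q$ for $P,Q$ with $\hu$ in place of $u$. For a finite nonnegative measure $\mu$, we put $P(\mu)=\int P\,d\mu$, and likewise for $Q$, $\hat P$ and $\hat Q$.

\textbf{The procedure.} Every evaluation below is submitted to the test \eqref{test}, and everything halts at the first success. The argument $e$ is always a unit vector.
\begin{itemize}
\item \alg{Resolve}$(p,j)$. Start at $w=0$ and repeat $w\leftarrow p-(\rho-t)\hu$ a total of $\lceil t^{-2}\rceil$ times, where $\hu$ is a level-$j$ evaluation at the current $w$. Evaluate the last point at level $j$ and return it.
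\item \alg{Search}. Let $w_b=\alg{Resolve}(0,0)$, with estimate $\hu_b$. Stop if $\hu_b=0$. Otherwise set $e_b=-\hu_b/\|\hu_b\|$ and $r_j=K^j\|\hu_b\|/10$, and call \alg{Point}$(e_b,0)$.
\item \alg{Point}$(e,j)$, for $0\le j<J$. Compute $\mu_\pm=\alg{Mix}(\pm e,j+1)$ and $p=\hat P(\mu_+)$. Compute \alg{Resolve}$(2^{-i}p,j)$ for $i=0,\dots,h$, and return the last of these points.
\item \alg{Mix}$(e,j)$, for $1\le j<J$. Put $e_0=e$. For $i=0,\dots,I-1$, while $e_i\ne0$, set $w_i=\alg{Point}(e_i/\|e_i\|,j)$ and $e_{i+1}=e_i-\|e_i\|\hat Q(w_i)/r_j$. Return the measure with mass $\|e_i\|$ at each $w_i$.
\item \alg{Mix}$(e,J)$. Put $\gamma=t^2\delta$ and $n=\lceil1/\gamma\rceil$. Run \eqref{rec} for $k=0,\dots,n$ with $x_0=0$ and $m_k=(x_k-r_Je)/t$, where $v_k$ is a level-$J$ evaluation at $w_k$. Return the uniform probability measure on $w_0,\dots,w_{n-1}$.
\end{itemize}
Some results, such as $\mu_-$, are never used. They are computed so that their points are tested.

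The routine \alg{Point}$(\cdot,j)$ is called at most $(2I)^j$ times. So the number of evaluations at level $j$ is at most a deterministic number $n_j\ge1$, where
\begin{equation}
n_j=\cO\big(t^{-3}(2I)^j\big)\quad(j<J),\qquad n_J=\cO\big((2I)^J/(t^2\delta)\big). \label{count}
\end{equation}

\begin{lemma}\label{lem:search}
Let $F$ be $1$-Lipschitz and $\|F(0)\|>\eps$. If all evaluations are accurate, one of them passes the test \eqref{test}.
\end{lemma}
\begin{proof}
Suppose that all evaluations are accurate and none passes. In this proof the constants in $\cO(\cdot)$ do not depend on $I$, $c_0$, $h$ or $j$. Replacing $\hu$ by $u$ changes the left-hand side of \eqref{test} by at most $2\tau_j\Theta$. So every point evaluated at level $j$ satisfies
\begin{equation}
D(w)\le6\tau_j(\|\hu\|+\|w\|+\tau_j). \label{fail}
\end{equation}

\textbf{Step 1: geometry.} Let $\Delta$ denote the difference between the values at two points $w,w'$. From $\|\Delta u\|\le\|\Delta z-\rho\Delta u\|$ and $1/2\le\rho\le1$ we get $\ip{\Delta u}{\Delta z}\le\|\Delta z\|^2$. Hence
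\[
\|\Delta Q\|^2-\|\Delta P\|^2=4t\ip{\Delta u}{\Delta z}\le t(\|\Delta Q\|+\|\Delta P\|)^2.
\]
The map $P=\mathrm{Id}+(\rho-t)F$ is a bijection, because $0\le\rho-t\le1-t$. Therefore $\Psi=Q\circ P^{-1}$ is $(1+3t)$-Lipschitz. Moreover,
\begin{equation}
\ip{Q(w)}{Q(w')}-\ip{P(w)}{P(w')}=2t(\ip u{z'}+\ip{u'}z)\ge-2t\big(D(w)+D(w')+\|z-z'\|^2\big). \label{gram}
\end{equation}

\textbf{Step 2: \alg{Resolve}.} This routine iterates a $(1-t)$-contraction with errors at most $\tau_j$. The fixed point $P^{-1}(p)$ has norm at most $(\|p\|+\|F(0)\|)/t$. Since $P$ is $2$-Lipschitz and $e^{-1/t}\le t^4$, the output satisfies
\[
\|P(w)-p\|\le2t^3\big(\|p\|+\|F(0)\|+\eps K^{j/2}\big).
\]
In particular, $\|P(w_b)\|\le4t^3\|F(0)\|$. With $u_b=F(w_b)$, we get
\[
\|F(0)\|\le\|u_b\|+\|w_b\|\le2\|u_b\|+4t^3\|F(0)\|.
\]
Together with $Q(w_b)=P(w_b)+2tu_b$, this yields
\begin{equation}
\eps<\|F(0)\|\le3\|\hu_b\|=30r_0,\qquad\tau_j\le30t^4K^{-j/2}r_j,\qquad\Psi(0)=-20tr_0e_b+\cO(t^3r_0). \label{base}
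\end{equation}
Now let $w=\alg{Resolve}(p,j)$ be a call with $\|p\|\ge r_j/2$. Then
\begin{equation}
P(w)=p+\cO(t^3\|p\|),\qquad Q(w)=\Psi(p)+\cO(t^3\|p\|). \label{res1}
\end{equation}
Both vectors are $\cO(\|p\|)$, so $u$ and $w$ are $\cO(\|p\|/t)$. By \eqref{fail} and the identity $\|Q(w)\|^2-\|P(w)\|^2=-4tD(w)$,
\begin{equation}
\|z\|=\cO(\|p\|),\qquad D(w)\le\cO(t^3)\|p\|^2,\qquad\|\Psi(p)\|^2\ge(1-\cO(t^3))\|p\|^2. \label{res2}
\end{equation}

We prove the following two statements, for all calls, by downward induction on $j$.
\begin{itemize}
\item[(M$_j$)] $\mu=\alg{Mix}(e,j)$ has mass at most $2$, and $\|Q(\mu)-r_je\|\le2\theta r_j$. Also $\int\|z\|^2d\mu=\cO(r_j^2)$, and $D\le\cO(r_j^2)$ on the support of $\mu$.
\item[(P$_j$)] $w=\alg{Point}(e,j)$ satisfies $\|\hat Q(w)-r_je\|\le r_j/4$. It equals \alg{Resolve}$(p',j)$ for some $p'$ with $\frac34r_j\le\|p'\|\le\frac54r_j$.
\end{itemize}

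\textbf{Step 3: proof of (M$_J$).} Put $r=r_J$, $a=re$ and $B=r+\max_{k\le n}(\|v_k\|+\|w_k\|)$. By \eqref{base} and the choice of $J$, both $\tau_J$ and $\|F(0)\|$ are at most $\delta^4r$. Conditions (a) and (c) of Lemma~\ref{lem:opt} therefore follow from Lipschitzness, and (b) follows from the failed test, all with $\chi=\cO(\delta^4rB)$. We have
\[
2\gamma\ip{m_k}{x_k}=\frac\gamma t(\|x_k\|^2+\|x_k-a\|^2-r^2),\qquad\frac{12\gamma^2}\delta\|m_k\|^2=12\gamma\|x_k-a\|^2\le\frac\gamma t\|x_k-a\|^2.
\]
Also $\gamma n\le2$ and $n\le2\delta^{-2}$. So \eqref{opt2} gives, for every $n'\le n$,
\begin{equation}
\frac{\|x_{n'}\|^2+\|d_{n'}\|^2}2+\sum_{k<n'}\Big(\frac\delta2\|d_k\|^2+\frac{\gamma\delta}2\|v_k\|^2+\frac\gamma t\|x_k\|^2\Big)\le\frac{2r^2}t+\cO(\delta^2rB). \label{flow}
\end{equation}
Combining this with \eqref{opt1} and $\|w_k\|\le\|x_k\|+\|v_{k-1}\|$ gives $B^2=\cO(r^2/(t\delta)+\delta rB)$. Hence $B=\cO(r/\delta)$, and the right-hand side of \eqref{flow} is $\cO(r^2/t)$.

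Denote averages over $k<n$ by a bar. Since $n\ge1/\gamma$ and $\delta\le t^2$, we obtain
\[
\overline{\|x\|^2}=\cO(r^2),\qquad\overline{\|d\|^2}+\delta^2\overline{\|v\|^2}=\cO(tr^2),\qquad\|x_n\|=\cO(r/\sqrt t).
\]
At the point $w_k$ we have $z_k=x_k+\eta d_k-\frac\delta2v_k+\cO(\tau_J)$. So $\overline{\|z\|^2}=\cO(r^2)$ and $Q(\mu)=\bar x+t\bar v+\cO(\sqrt t\,r)$. Summing \eqref{rec} gives
\[
\bar x+t\bar v-a=-\frac{t\,x_n}{\gamma n}=\cO(\sqrt t\,r).
\]
Thus $\|Q(\mu)-a\|\le2\theta r$ if $c_0$ is small in terms of $\theta$. Finally, $D(w_k)\le\cO(\delta^3r^2)$ by \eqref{fail}.

\textbf{Step 4: (M$_{j+1}$) implies (P$_j$).} Use units in which $r_{j+1}=1$, so that $r_j=2^{-h}$. Put $\zeta=\theta+t$, $P_\pm=P(\mu_\pm)$ and $Q_\pm=Q(\mu_\pm)=\pm e+\cO(\theta)$. Integrating \eqref{gram} against pairs of the measures $\mu_\pm$ gives
\[
\|P_\pm\|^2\le\|Q_\pm\|^2+\cO(t)\le1+\cO(\zeta),\qquad\ip{P_+}{P_-}\le\ip{Q_+}{Q_-}+\cO(t)\le-1+\cO(\zeta).
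\]
By Cauchy--Schwarz, $|\,\|P_+\|-1|=\cO(\zeta)$. The same holds for $p=P_++\cO(t^4)$. For small $\zeta$ this gives $\frac34\le\|p\|\le\frac54$, so \eqref{res1} and \eqref{res2} apply to all the vectors $2^{-i}p$ with $i\le h$.

Integrate \eqref{gram} against $\mu_+$ with $w'=\alg{Resolve}(p,j)$. This gives
\[
\ip{Q_+}{\Psi(p)}\ge\ip{P_+}p-\cO(t)\ge1-\cO(\zeta).
\]
Since $\|\Psi(p)\|\le(1+3t)\|p\|+\|\Psi(0)\|\le1+\cO(\zeta)$, we conclude that $\Psi(p)=e+\cO(\sqrt\zeta)$.

Next let $g_i=2^i(\Psi(2^{-i}p)-\Psi(0))$. By \eqref{base}, $\|\Psi(0)\|=\cO(t2^{-h})$, so \eqref{res2} gives $\|g_i\|\ge(1-\cO(t))\|p\|$. By Lipschitzness of $\Psi$, both $g_{i+1}$ and $2g_i-g_{i+1}$ have norm at most $(1+3t)\|p\|$. The parallelogram law gives
\[
\|g_{i+1}-g_i\|^2=\tfrac12\|g_{i+1}\|^2+\tfrac12\|2g_i-g_{i+1}\|^2-\|g_i\|^2=\cO(t).
\]
The output $w$ therefore satisfies
\[
\hat Q(w)/r_j=g_h+\cO(t)=e+\cO(\sqrt\zeta+h\sqrt t)=e+\cO(\sqrt\theta+\sqrt{c_0}).
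\]
We fix $I$, and then $c_0$, so that this error is at most $1/4$ and all the smallness conditions in this proof hold.

\textbf{Step 5: (P$_j$) implies (M$_j$).} By (P$_j$), $\|e_{i+1}\|\le\|e_i\|/4$. So $\mu$ has mass at most $4/3$, and $\|\hat Q(\mu)-r_je\|\le\theta r_j$. Also $Q(\mu)=\hat Q(\mu)+\cO(t^4r_j)$. The bounds on $z$ and $D$ follow from \eqref{res2}. Their constants do not depend on those in (M$_{j+1}$), so nothing accumulates along the induction.

\textbf{Step 6: contradiction.} Apply (P$_0$) to the call \alg{Point}$(e_b,0)$. By \eqref{res1}, $\ip{\Psi(p')}{e_b}\ge r_0/2$. Using \eqref{base} and $\|p'\|\le\frac54r_0$, we get
\begin{align*}
\|\Psi(p')\|^2&\le\|\Psi(p')-\Psi(0)\|^2+2\ip{\Psi(p')}{\Psi(0)}\\
&\le(1+7t)\|p'\|^2-20tr_0^2+\cO(t^3r_0^2)\le\|p'\|^2-8tr_0^2.
\end{align*}
This contradicts the last inequality in \eqref{res2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

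\textbf{Parameters.} Write $\tau=\tau_0$ and put
\[
\ell=\Big\lceil\ln\frac4\beta\Big\rceil,\qquad T=\Big\lceil\frac{4R^2}{\tau^2}\Big\rceil,\qquad\lambda=\max\Big\{R,\Big(\frac{100T\sigma^\alpha}R\Big)^{\frac1{\alpha-1}}\Big\},\qquad s=\Big\lceil\frac{14\ell\lambda}R\Big\rceil.
\]
Evaluations at level $j$ use Lemma~\ref{lem:est} with $m=2\ell$ and $b_j=\tau_j/(40\cdot2^{j+1}n_j)$.

\textbf{Errors of the estimates.} Let $E_k$ be the sum of $\|\hu-F(w)\|^2/\tau_j^2$ over all evaluations in iteration $k$. Lemma~\ref{lem:est} holds conditionally on the past. So Minkowski's inequality gives
\[
(\EE E_k^\ell)^{1/\ell}\le\sum_jn_jb_j^2/\tau_j^2\le40^{-2}.
\]
Apply Minkowski's inequality to $\sum_{k<T}E_k$, and then Markov's inequality. Since $T\le5R^2/\tau^2$, the event
\[
\mathcal E=\Big\{\tau^2\sum_{k<T}E_k\le R^2/100\Big\}
\]
has probability at least $1-e^{-\ell}$.

\textbf{One step.} Call iteration $k$ \emph{active} if some pair $(w,\hu)$ passes the test, and put $u=F(w)$. We have $\|\hu-u\|\le\tau_j\sqrt{E_k}$, $\omega\le1$, $\omega\|\hu\|\le\tau$ and $\omega\|\hu-u\|\le\tau\sqrt{E_k}$. By \eqref{cut} and \eqref{test},
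\[
\ip u{y^k-x^*}\ge D(w)\ge\tau_j\Theta(4-2\sqrt{E_k}-E_k)\ge\tau_j\Theta(3-2E_k).
\]
Since $\omega\tau_j\Theta=\tau^2$ and $\omega^2\|u\|^2\le2\tau^2(1+E_k)$, it follows that
\begin{equation}
\|y^k-\omega u-x^*\|^2\le\|y^k-x^*\|^2-4\tau^2+6\tau^2E_k. \label{descent}
\end{equation}
Condition on everything before the $s$ fresh samples in \eqref{update}. Lemma~\ref{lem:clip} lets us write the update as
\[
y^{k,0}=y^k-\omega u-\pi_k,\qquad y^{k,i}=y^{k,i-1}-\nu_{k,i}/s,\qquad y^{k+1}=y^{k,s}.
\]
Here $\pi_k$ is the clipping bias, the $\nu_{k,i}$ are independent and centered, and
\[
\|\pi_k\|\le\psi_k,\qquad\|\nu_{k,i}\|\le2\lambda,\qquad\EE\|\nu_{k,i}\|^2\le\lambda\psi_k,\qquad\psi_k:=4\sigma^\alpha\lambda^{1-\alpha}+4\tau^2E_k/\lambda.
\]
On $\mathcal E$, the choice of $\lambda$ gives $\sum_k\psi_k\le R/10$.

\textbf{The martingale.} Let $\vartheta=\lambda/(sR)\le1/(14\ell)$. For active $k$ put
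\[
Z_{k,i}=-\frac2s\ip{\nu_{k,i}}{y^{k,i-1}-x^*}\,\mathbf 1\{y^{k,i-1}\in B_{2R}(x^*)\}+\frac{\|\nu_{k,i}\|^2-\EE\|\nu_{k,i}\|^2}{s^2},
\]
where the expectation is conditional. For inactive $k$ put $Z_{k,i}=0$. These are martingale differences with $|Z_{k,i}|\le9\vartheta R^2$ and conditional variance at most $33R^2\lambda\psi_k/s^2$. On $\mathcal E$ the variances sum to at most $4\vartheta R^4$. By Lemma~\ref{lem:fr}, the probability that $\mathcal E$ holds and some partial sum reaches $R^2$ is at most $e^{-1/(14\vartheta)}\le e^{-\ell}$.

Assume from now on that $\mathcal E$ holds and all partial sums are below $R^2$. We claim that each of the points $y^k-\omega u$ and $y^{k,i}$ lies at squared distance at most $3R^2-4\tau^2M$ from $x^*$, where $M$ counts the active iterations up to and including $k$. Suppose that this holds for all earlier points, which then lie in $B_{2R}(x^*)$. Subtracting $\pi_k$ raises the squared distance by at most $5R\psi_k$. Subtracting $\nu_{k,i}/s$ raises it by at most $Z_{k,i}+\lambda\psi_k/s^2$, and $\lambda/s\le R$. Adding these bounds to \eqref{descent}, the next squared distance is at most
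\[
R^2-4\tau^2M+6\tau^2\sum_kE_k+6R\sum_k\psi_k+R^2\le3R^2-4\tau^2M.
\]
This proves the claim. In particular, at most $3R^2/(4\tau^2)$ iterations are active.

\textbf{The output.} If $E_k\le1$, then all evaluations in iteration $k$ are accurate. By Lemma~\ref{lem:search}, every $k$ with $\|F(y^k)\|>\eps$ is therefore active or has $E_k>1$. On $\mathcal E$, at most $R^2/(100\tau^2)$ indices have $E_k>1$. So at most $R^2/\tau^2\le T/4$ iterates have $\|F(y^k)\|>\eps$.

Draw $\ell$ indices independently and uniformly from $\{0,\dots,T-1\}$. With probability at least $1-4^{-\ell}$, one of them has $\|F(y^k)\|\le\eps$. At each distinct selected iterate, apply Lemma~\ref{lem:est} with $m=2\ell$ and $b=\eps/6$. All these errors are at most $\eps/2$ with probability at least $1-\ell9^{-\ell}$. The iterate with the smallest estimate then has $\|F\|\le2\eps$. The total failure probability is at most $4e^{-\ell}\le\beta$.

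\textbf{Oracle complexity.} One run of \alg{Search} makes at most
\[
8\ell\sum_jn_j+8\ell\Big(\frac{C\sigma}{\tau}\sum_j\frac{2^jn_j^2}{K^{j/2}}\Big)^q
\]
calls. We have $K^{1/4}\ge16I^2$ and $K^{J/4}\ge\delta^{-2}$. So by \eqref{count}, the second sum is $\cO(t^{-6})$. Since $K^{J-1}<\delta^{-8}$ and $h\ge8\kappa^{-1}\log_2(2I)$, we have $(2I)^J\le2I\delta^{-\kappa}$. So the first sum is $\cO(t^{-3}\delta^{-1-\kappa})$. Returning to the original $\delta$ costs at most a factor $t^{-4}$.

The updates make $Ts\le\cO(T\ell)+\ell(CT\sigma/R)^q$ calls. The final selection estimates $F$ at no more than $T$ points, so its cost is absorbed. Since $T=\cO(R^2/(t^8\eps^2))$ and $q\ge2$, the total is at most
\[
\ell\left(\frac{CR^2}{t^{15}\delta^{1+\kappa}\eps^2}+\Big(\frac{C\sigma R}{t^{14}\eps^2}\Big)^q\right).
\]
As $t$ is of order $\kappa^2$, this is the claimed bound.

\textbf{The case $\rho\le1/16$.} Keep the given $\rho$ and use a single level, with $n_0=2$ and $\tau=c\eps$. Replace \alg{Search} by two evaluations: $\hu_0$ at $y^k$, and $\hu$ at $w=y^k-\hu_0/4$. Test only the second one. Suppose that both are accurate and $\|F(y^k)\|>\eps$. Then $\|\hu_0\|\ge\eps-\tau$ and $\|\hu-\hu_0\|\le\|\hu_0\|/4+2\tau$. The left-hand side of \eqref{test} is at least $(\frac3{16}-\frac{25}{256})\|\hu_0\|^2-\cO(\tau\|\hu_0\|)$, while the right-hand side is $\cO(\tau\|\hu_0\|)$. So the test passes for small $c$, and the rest of the proof applies.

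Finally, suppose that the assumptions hold only on $B_{3R}(x^*)$. For the analysis, make the oracle exact outside this ball. The probability estimates are then valid. On the good event, the induction gives $y^k\in B_{2R}(x^*)$. Hence $\|\hu_0\|\le2R+\tau\sqrt{E_k}\le2.1R$ and $w\in B_{3R}(x^*)$. So Lipschitzness and \eqref{SNC} are used only inside the ball, and the modified run coincides with the actual one. \qed

\section{Lower Bounds: Missing Proofs and Details}\label{app:lower}

In this appendix $x^0=0$.

\subsection{Noiseless Case}

We first build a $1$-Lipschitz operator and rescale it afterwards. Assume for now that $\delta\le1/300$. Put
\[
a=\sqrt{6\delta},\qquad b=\sqrt{1-a^2},\qquad m=\lfloor1/(96\delta)\rfloor\ge3.
\]

\textbf{One block.} For $v\in\R^m$, define $p_m=v_m$ and, for $j<m$,
\[
p_j=av_j+bp_{j+1},\qquad(Uv)_{j+1}=ap_{j+1}-bv_j,\qquad(Uv)_1=p_1.
\]
Each map $(v_j,p_{j+1})\mapsto(p_j,(Uv)_{j+1})$ is a rotation, so $U$ is orthogonal. If $v$ is supported on the first $j$ coordinates, then $Uv$ is supported on the first $j+1$. Let $V=\frac34(\mathrm{Id}+U)$, $\Phi=V-\mathrm{Id}$ and $\bar w=V\Phi^{-1}e_1$, where $e_1$ is the first coordinate vector.

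\begin{lemma}\label{lem:block}
We have $\|V\|\le3/2$, $\|\Phi^{-1}\|\le2$, $\|\bar w\|\le3$ and $|(V\bar w)_m|\ge1/2$. For all $v$,
\begin{gather*}
\|\Phi v\|^2=\|v\|^2-\tfrac13\|Vv\|^2,\qquad\ip{\Phi v}v+(1-\delta)\|\Phi v\|^2\ge\tfrac14\|Vv\|^2,\\
|\ip{\Phi v}{\Phi\bar w}|\le\|Vv\|,\qquad|\ip{\Phi v}{\bar w}|\le2\|Vv\|.
\end{gather*}
\end{lemma}
\begin{proof}
The first three bounds follow from $\Phi=(3U-\mathrm{Id})/4$. Orthogonality of $U$ gives $\ip{Vv}v=\frac23\|Vv\|^2$. This implies the formula for $\|\Phi v\|^2$, and also $\ip{\Phi v}v+\|\Phi v\|^2=\frac13\|Vv\|^2$. Using $bv_jp_{j+1}=v_jp_j-av_j^2$, we compute
\[
\ip{v+Uv}p=p_1^2+v_m^2+a\sum_{j<m}(p_{j+1}^2+v_j^2)\ge a(\|p\|^2+\|v\|^2)\ge2a\|p\|\|v\|.
\]
Hence $\|v+Uv\|\ge2a\|v\|$. So $\|Vv\|^2\ge12\delta\|v\|^2\ge12\delta\|\Phi v\|^2$, which proves the second displayed claim.

The matrix $V$ is normal, and $V^\top$ commutes with $\Phi$. So $\|V^\top\Phi v\|\le\|Vv\|$. Since $\Phi\bar w=Ve_1$ and $\bar w=V\Phi^{-1}e_1$, the two inner-product bounds follow.

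Let $f=\Phi^{-1}e_1$, so that $3Uf=f+4e_1$. Taking norms gives $\|f\|^2=f_1+2$. Hence $f_1\ge-1$ and $(Uf)_1\ge1$. On the other hand,
\[
(Uf)_1=a\sum_{j<m}b^{j-1}f_j+b^{m-1}f_m\le2a\sqrt m+|f_m|\le\tfrac12+|f_m|.
\]
Finally, $V\bar w=f+e_1+Ve_1$ has last coordinate $f_m$, because $m\ge3$.
\end{proof}

\textbf{The chain.} Write $x=(s_1,w_1,\dots,s_n,w_n)$ with $s_i\in\R$ and $w_i\in\R^m$. Put
\[
g(s)=[s/24]_0^1,\qquad\chi(s)=[2-s/24]_{-1}^1,\qquad v_i=w_i-g(s_i)\bar w.
\]
Let $A_1=1$, and $A_i=\min\{1,\|Vv_i\|+|(Vw_{i-1})_m|\}$ for $i>1$. The $i$-th block of $F(x)$ is
\[
\big(-\tfrac16A_i\chi(s_i),\ \Phi v_i\big).
\]
At a zero of $F$, induction on $i$ gives $A_i>0$, $s_i=48$ and $w_i=\bar w$. These values define the unique zero $x^*$, and $\|x^*\|\le49\sqrt n$.

\emph{Lipschitzness.} Let $\Delta$ denote the difference between two points, with $\Delta w_0=0$ and $\Delta g_i=\Delta g(s_i)$. By Lemma~\ref{lem:block},
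\[
\|\Phi\Delta v_i\|^2\le\|\Delta w_i\|^2-\tfrac13\|V\Delta w_i\|^2+2|\Delta g_i|\,\|V\Delta w_i\|+\tfrac94|\Delta g_i|^2\le\|\Delta w_i\|^2-\tfrac16\|V\Delta w_i\|^2+\tfrac1{64}|\Delta s_i|^2.
\]
Since $\|V\bar w\|\le9/2$, we also have $|\Delta(A_i\chi(s_i))|\le\|V\Delta w_i\|+\|V\Delta w_{i-1}\|+\frac14|\Delta s_i|$. So the scalar component contributes at most
\[
\tfrac1{12}\big(\|V\Delta w_i\|^2+\|V\Delta w_{i-1}\|^2+\tfrac1{16}|\Delta s_i|^2\big).
\]
Summing over $i$ gives $\|\Delta F\|\le\|\Delta x\|$.

\emph{Condition \eqref{SNC}.} Put $r=\|Vv_i\|$, and note that $w_i-\bar w=v_i-(1-g(s_i))\bar w$. By Lemma~\ref{lem:block}, block $i$ contributes at least
\[
\tfrac14r^2-2(1-g(s_i))r+\tfrac16A_i\chi(s_i)(48-s_i)
\]
to $\ip{F(x)}{x-x^*}+(1-\delta)\|F(x)\|^2$. The last term is always nonnegative, which settles the case $g(s_i)=1$. Otherwise $s_i<24$, and the contribution is at least $\frac14r^2-2r+4\min\{1,r\}\ge0$.

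\emph{Large residual.} Suppose that $w_n=0$. Let $i$ be the first index with $|(Vw_i)_m|<1/4$, so that $A_i\ge1/4$. If $s_i\le24$, the scalar component has absolute value at least $1/24$. Otherwise $v_i=w_i-\bar w$, so $\|Vv_i\|\ge1/4$ and $\|\Phi v_i\|\ge\|Vv_i\|/3\ge1/12$. In both cases $\|F(x)\|\ge1/24$.

\emph{Slow progress.} The vector $\Phi\bar w=Ve_1$ is supported on the first two coordinates of its block. Also $(Vw_{i-1})_m=0$ when the last two coordinates of $w_{i-1}$ vanish. So if $x$ is supported on the first $j$ coordinates, then $F(x)$ is supported on the first $j+2$. A span method with $2N\le(n-1)m$ therefore outputs a point with $w_n=0$.

\emph{Large $\delta$.} For $\delta>1/300$, use $F_i(s)=-g(s_{i-1})\chi(s_i)$ on $\R^n$, with $g(s_0):=1$. This operator is $1$-Lipschitz and satisfies \eqref{SNC} with $\rho=0$ at its unique zero $(48,\dots,48)$. It extends supports by at most one coordinate. If $s_n=0$, the first $i$ with $s_i\le24$ has $|F_i|=1$. So the same conclusion holds with $m=1$.

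\emph{Deterministic methods.} Use $WF(W^\top x)+x-WW^\top x$, where $W$ has orthonormal columns in a large dimension. This operator is again $1$-Lipschitz, satisfies \eqref{SNC} at its unique zero $Wx^*$, and has norm at least $\|F(W^\top x)\|$. After the $k$-th query, choose columns $2k-1$ and $2k$ orthogonal to all queries so far. At the end, choose the remaining columns orthogonal to all queries and to the output. The $k$-th answer depends only on the first $2k$ columns, so the construction is consistent. The output $\hat x$ has $W^\top\hat x$ supported on the first $2N$ coordinates, as before.

\emph{Scaling.} Pass to $x\mapsto25\eps F(Lx/(25\eps))$ with $n=\lfloor(LR/(1225\eps))^2\rfloor$. This operator satisfies Assumptions~\ref{as2} and \ref{as3} with $\rho L=1-\delta$. Its norm at the output exceeds $\eps$ unless $N>(n-1)m/2$. This proves Case~1. \qed

\subsection{Stochastic Case}

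Put $n=N+1$. For $v\in\R^n$, let $\tilde v_i=\max\{|v_i|-n^{-1/2},0\}$ and $\tilde v_0=1$. Write $\tilde v_{\ge i}=(\tilde v_i,\dots,\tilde v_n)$ and define
\[
H_i(v)=\min\{1,\tilde v_{i-1}\}\cdot\big[2-\|\tilde v_{\ge i}\|\big]_0^1,\qquad i=1,\dots,n.
\]

\begin{lemma}\label{lem:H}
The map $H$ is $4$-Lipschitz, $\|H(v)\|\le3$ and $\ip{H(v)}v\le7$. If $\tilde v_n=0$, then $\|H(v)\|\ge1$.
\end{lemma}
\begin{proof}
Write $H_i=a_ic_i$ for the two factors. Let $i_1(v)$ be the first index with $\|\tilde v_{\ge i}\|<2$, or $\infty$ if there is none. Then $c_i=0$ for $i<i_1$, and $\sum_{i\ge i_1}a_i^2\le5$. Hence $\|H\|\le\sqrt5$, and $|v_i|\le\tilde v_i+n^{-1/2}$ gives $\ip Hv\le\sqrt5(2+1)\le7$.

Suppose that $i_1(v)\le i_1(v')$, and write $H_i-H_i'=a_i(c_i-c_i')+(a_i-a_i')c_i'$. The first term vanishes for $i<i_1(v)$, and $|c_i-c_i'|\le\|v-v'\|$. So $\|H-H'\|\le(\sqrt5+1)\|v-v'\|$.

If $\tilde v_n=0$, let $i_0\ge1$ be the first index with $\|\tilde v_{\ge i_0}\|\le1$. Then $\|H\|^2\ge\sum_{i\ge i_0-1}\min\{1,\tilde v_i^2\}\ge1$.
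\end{proof}

\textbf{The operator.} Let $S=LR/(12\eps)\ge504$ and $\mu=56/S^2$. Take orthonormal vectors $W_1,\dots,W_{n+1}\in\R^d$, and put $W=(W_1,\dots,W_n)$ and $x^*=SW_{n+1}$. Let $\bar x$ be the projection of $x$ onto $B_{2S}(0)$. Define
\begin{gather*}
\phi(x)=\big[2-4\ip{W_{n+1}}x/S\big]_0^1,\qquad G(x)=-\phi(x)WH(W^\top x)+\mu(x-x^*),\\
F(x)=G(\bar x)+x-\bar x.
\end{gather*}
By Lemma~\ref{lem:H}, $G$ is $5$-Lipschitz and $F$ is $6$-Lipschitz. Also $F(x^*)=0$, $\mu\|\bar x-x^*\|\le1/3$ and $\|G(\bar x)\|\le4$.

If $\phi(x)>0$, then $\|x-x^*\|\ge S/2$, so $\frac\mu2\|x-x^*\|^2\ge7$. Hence $\ip{G(x)}{x-x^*}\ge\frac\mu2\|x-x^*\|^2$ for all $x$. Since $\ip{x-\bar x}{x-x^*}\ge S\|x-\bar x\|$, we get
\[
\ip{F(x)}{x-x^*}\ge\tfrac\mu2\|\bar x-x^*\|^2+(S-4)\|x-\bar x\|.
\]
So \eqref{SNC} holds with $\rho=0$, and $x^*$ is the only zero.

Suppose that $|\ip{W_j}{\bar x}|\le n^{-1/2}$ for $j=n$ and $j=n+1$. Then $\phi(\bar x)=1$ and $\|G(\bar x)\|\ge2/3$. If $x\ne\bar x$, then $x-\bar x$ is a positive multiple of $\bar x$, and
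\[
\ip{G(\bar x)}{\bar x}\ge\ip{G(\bar x)}{x^*}\ge-\tfrac12\|G(\bar x)\|\|\bar x\|.
\]
In either case,
\begin{equation}
\|F(x)\|\ge\tfrac{\sqrt3}2\|G(\bar x)\|>\tfrac12. \label{resid}
\end{equation}

\textbf{The oracle.} Let $p=(2688\eps^2/(\sigma LR))^q\le1/2$, let $\xi$ be Bernoulli with mean $p$, and put
\[
F_\xi(x)=F(x)+(1-\xi/p)\mu x^*.
\]
This oracle is unbiased. Its noise has $\alpha$-th moment at most $2(56/S)^\alpha p^{1-\alpha}\le(\sigma/(2\eps))^\alpha$. So the rescaled oracle $2\eps F_\xi(Lx/(12\eps))$ satisfies Assumptions~\ref{as1}, \ref{as2} and \ref{as3}. A method fails on it whenever \eqref{resid} holds at the unscaled output. We continue in the unscaled variables.

\textbf{The method learns too little.} Choose $W_1,\dots,W_{n+1}$ uniformly at random. With probability $(1-p)^N\ge e^{-2pN}$, independently of this choice and of the method's random seed, all $N$ samples equal $0$. Each answer is then
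\[
-\phi(\bar x)WH(W^\top\bar x)+\mu\bar x+x-\bar x.
\]
Let $x_1,\dots,x_N$ be the queries and $x_n$ the output. Consider an idealized run in which the $i$-th answer is given by this formula with $\ip{W_j}{\bar x_i}$ replaced by $0$ for all $j\ge i$. That answer depends only on $x_i$ and $W_1,\dots,W_i$. So $x_i$ depends only on the seed and $W_1,\dots,W_{i-1}$. Given these, each $W_j$ with $j\ge i$ is uniform on the unit sphere of a subspace of dimension at least $d-n$. Chebyshev's inequality gives
\[
\PP\{|\ip{W_j}{\bar x_i}|>n^{-1/2}\}\le\frac{4S^2n}{d-n}.
\]
For large $d$, a union bound shows that with probability at least $1/2$ none of these events occurs. The idealized and actual runs then coincide, and \eqref{resid} holds at $x_n$.

So for some fixed $W_1,\dots,W_{n+1}$, the method fails with probability at least $\frac12e^{-2pN}$. This must be at most $\beta\le1/4$, which gives
\[
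N\ge\frac1{2p}\ln\frac1{2\beta}\ge\frac1{4p}\ln\frac1\beta .
\]
This proves Case~2. \qed

\end{document}
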